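\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\mm}{\mathsf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Failure of unique continuation at two times for pairs of solutions of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there are distinct smooth real solutions of the Benjamin-Ono equation which coincide outside a bounded interval at two different times. Such pairs exist near every initial datum in $H^s(\R)$. Hence, in contrast with the Korteweg-de Vries and nonlinear Schr\"odinger equations, no decay condition on the difference of two solutions at two times implies that they are equal. We also show that no fixed polynomial decay of the difference implies equality, even when it is imposed at all times.
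\end{abstract}

\section{Introduction and main results}

This work concerns real solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{bo}
\left\{
\begin{aligned}
u_t+\cH u_{xx}+2uu_x&=0,\qquad t,x\in\R,\\
u(0)&=\phi,
\end{aligned}\right.
\end{equation}
where $\widehat{\cH f}(\xi)=i\,\mathrm{sgn}(\xi)\widehat f(\xi)$. The factor $2$ is only a normalization. The equation describes long internal waves in a deep stratified fluid. It is globally well-posed (GWP) in $H^s(\R)$ for $s>-1/2$ \cite{KLV}, although we only use the classical theory for smooth data \cite{ABFS}. We ask whether two solutions must be equal when their difference decays fast enough at two different times.

For the main local dispersive models the answer is yes. Escauriaza, Kenig, Ponce and Vega \cite{EKPV2} showed that two regular solutions of the generalized KdV equation coincide if their difference decays like $e^{-cx^{3/2}}$ as $x\to+\infty$ at two times, with $c$ large. They proved a theorem of the same kind for nonlinear Schr\"odinger equations \cite{EKPV1}.

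For BO the symbol is not smooth at the origin, and this restricts the decay of a single solution much more severely. Let
$$Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.$$
Extending work of Iorio \cite{Io}, Fonseca and Ponce obtained the following result.

\begin{teor}[See \cite{FP}]\label{known}
The IVP \eqref{bo} is GWP in $\dot Z_{s,r}$ for $5/2\le r<7/2$ and $s\geq r$. If a solution $u\in C(\R;\dot Z_{3,3})$ belongs to $Z_{7/2,7/2}$ at three different times, then $u\equiv0$.
\end{teor}

Fonseca, Pastr\'an and Rodr\'iguez-Blanco \cite{FPR}, whose paper is our starting point, proved results of this type, with threshold $5/2$, when the term $\mu(\cH u_x+\cH u_{xxx})$, $\mu>0$, is added to the equation. All these statements compare one solution with zero.

Much less is known for pairs. Fonseca, Linares and Ponce \cite{FLP} found distinct solutions of BO whose difference stays in $Z_{4,4}$. Cunha \cite{Cu} reached every weight $r<11/2$. Whether a stronger condition at infinity forces two arbitrary solutions to agree is listed as open by Linares and Ponce \cite[Section 3]{LP}.

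The linear equation suggests a positive answer, since $\widehat\phi$ and $e^{it\xi|\xi|}\widehat\phi$, $t\ne0$, cannot both be entire unless $\phi=0$. Our main result is that at two times the answer is negative, even for compactly supported differences.

\begin{teor}\label{main}
Let $t_1<t_2$, $s\ge0$, $\varepsilon>0$, and let $\phi\in H^s(\R)$ be real. There are real solutions $u_1\neq u_2$ of the BO equation, belonging to $C(\R;\dot Z_{n,3})$ for every $n$, such that $\|u_j(t_1)-\phi\|_{H^s}<\varepsilon$ for $j=1,2$, and
$$u_1(t_1)-u_2(t_1)\in C_0^\infty(\R),\qquad u_1(t_2)-u_2(t_2)\in C_0^\infty(\R).$$
\end{teor}

For polynomial weights, using more times does not help. This has a short proof.

\begin{teor}\label{poly}
For every $r>0$ there are real solutions $u_1\ne u_2$ of the BO equation in $C(\R;H^\infty(\R))$ such that $u_1-u_2\in C(\R;Z_{s,r})$ for every $s$.
\end{teor}

\begin{rem}
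Kenig, Ponce and Vega \cite{KPV} proved that $u_1\equiv u_2$ if $u_1-u_2$ and $\p_t(u_1-u_2)$ vanish on an interval at one time; see also \cite{LP}. Hence distinct solutions cannot agree outside a fixed bounded interval at a set of times with an accumulation point. We do not know whether Theorem \ref{main} holds with three times. We make no claim about the dissipative equation of \cite{FPR}.
\end{rem}

The idea behind Theorem \ref{main} is to use the common background of the two solutions as the unknown. Take $t_1=0$ and $t_2=1$. Between these times $w=u_1-u_2$ has a tail $6At(1-t)x^{-4}$, as in the moment computations of \cite{Io,FLP}. Formally, a wave packet added to both solutions and travelling from $x_0$ to $x_1$ changes $w(1)$ by an amount proportional to
$$\int_0^1\frac{6At(1-t)}{((1-t)x_0+tx_1)^4}\,dt=\frac{A}{x_0^2x_1^2}.$$
In Section 4 we prove an operator version of this formula which also covers the packets that cross the origin. When $A\ne0$ it shows that the background controls $w(1)$ outside a bounded set. A Nash--Moser iteration with an approximate right inverse, in the manner of Zehnder \cite{Ze}, then removes $w(1)$ there.

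We use Tao's gauge \cite{Ta} and the Lax pair. Related high frequency expansions on the torus appear in \cite{GKT,KM}. The device of dressing an operator with polynomial coefficients and keeping its differential part comes from the theory of the KP hierarchy \cite{OS}.

\subsection{Definitions and Notations}

We write $\|\cdot\|$ for the $L^2$ norm, $\p=\p_x$, $D=-i\p$, and $\Pi_\pm$ for the projections on positive and negative frequencies. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
$$\chi_L(x)=\chi(x/L),\quad p(\xi)=(1-\chi(\xi))|\xi|,\quad \rho(x)=(x+i)^{-1},\quad S(t)=e^{itD^2},\quad S=S(1).$$
For integers $n,s,b\ge0$ let
$$N_n^b(f)=\sum_{m+j\le n,\ m\le j+b}\|x^m\p^jf\|,\qquad \|f\|_{s,b}=N^b_{b+2s}(f).$$
The space with this norm is $X^{s,b}$. We set $X^{s,b}_\pm=X^{s,b}\cap\Pi_\pm L^2$ and $X^{\infty,b}=\bigcap_sX^{s,b}$. Since $\rho^j\in X^{s,b}$ exactly when $j>b$, we record the slower tails by
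$$Y_k^{s,b}=X^{s,b}\oplus\operatorname{span}\{\rho^j:k\le j\le b\}.$$
The norm of this space is also written $\|\cdot\|_{s,b}$. For $j\le b$, $c_j(f)$ is the coefficient of $x^{-j}$ in the expansion at infinity of the rational part of $f\in Y_k^{s,b}$. These spaces are invariant under complex conjugation. Finally, for real $v(x,t)$,
\begin{equation}\label{P}
\cP_v=\p_t+\cH\p^2+2v\p,\qquad \cP_v^+=\p_t+i\p^2+2v\p,\qquad\text{so that}\quad \cP_v=\cP_v^+-2i\p^2\Pi_-.
\end{equation}

\section{Preliminary estimates}

\begin{lema}\label{basic}
\begin{description}
\item[]
\item[(i)] On $X^{s,b+1}$ we have $\|f\|_{s,b+1}\sim\|f\|_{s,b}+\|xf\|_{s,b}+\|\p f\|_{s,b}$, and the embedding in $X^{s,b}$ is compact. The map $\p:X^{s+1,b}\to X^{s,b+1}$ is an isomorphism onto the functions of mean zero.
\item[(ii)] $S(t)$ is bounded on $X^{s,b}$, and so is $\sigma(D)$ if $\sigma$ and all its derivatives are bounded. Also, $\chi_Lf\to f$ in $X^{s,b}$ as $L\to\infty$.
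\item[(iii)] Up to equivalence, the norms extend to a logarithmically convex family indexed by real $s\ge0$, and $N_n^b(f)\lesssim\|f\|_{(n-b)_+/2,b}$. There are real operators $\Lambda_\theta$, $\theta\ge1$, such that for integers $s\le s'$
$$\|\Lambda_\theta f\|_{s',b}\lesssim\theta^{s'-s}\|f\|_{s,b},\qquad \|f-\Lambda_\theta f\|_{s,b}\lesssim\theta^{s-s'}\|f\|_{s',b}.$$
If $f$ is supported in $[-R,R]$, $R\geq1$, then $\Lambda_\theta f$ is supported in $[-C_0R,C_0R]$.
\item[(iv)] $\Pi_\pm$ are bounded on $Y_1^{s,b}$. Hence $\cH\p^2:Y_1^{s+2,b}\to Y_3^{s,b+2}$ is bounded.
\end{description}
\end{lema}

\begin{proof}
Part (i) follows from the definition, Rellich's theorem and Hardy's inequality. For (ii) use $xS(t)=S(t)(x-2tD)$, $[x,\sigma(D)]=i\sigma'(D)$ and Leibniz's rule.

For (iii), take a smooth dyadic partition $\sum_{k\ge0}\varphi_k^2=1$, with $\langle x\rangle\sim2^k$ on the support of $\varphi_k$. Put $\mu_k(\xi)=1+2^k|\xi|+\xi^2$. If $m+j\le b+2s$ and $m\le j+b$, then $2^{km}|\xi|^j\lesssim(2^k+|\xi|)^b\mu_k^s$. For integer $s$ the right side is a sum of such monomials. Leibniz's rule therefore gives
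$$\|f\|_{s,b}^2\sim\sum_k\|(2^k+|D|)^b\mu_k(D)^s(\varphi_kf)\|^2 .$$
It also shows that $(f_k)\mapsto\sum\varphi_kf_k$ is bounded for the corresponding norm on sequences. Use this formula for real $s$, and set $\Lambda_\theta f=\sum_k\varphi_k\mathbf 1_{\{\mu_k\le\theta\}}(D)(\varphi_kf)$.

For (iv), choose real $\psi_l\in C_0^\infty$, $0\le l<b$, dual to $1,\dots,x^{b-1}$, and let $\mm f=\sum_l\psi_l\int x^lf$. If $f\in X^{s,b}$ and $m\le j+b$, the moments of $\p^j(f-\mm f)$ of order less than $m$ vanish. So $x^m\p^j$ commutes with $\Pi_\pm$ on $f-\mm f$. Expanding the Cauchy integral at infinity shows that $\Pi_\pm\psi_l\in Y_1^{\infty,b'}$ for all $b'$. Thus
\begin{equation}\label{proj}
\|\Pi_\pm f\|_{s,b}\lesssim\|\langle x\rangle^bf\|+\sum_{m+j\le b+2s,\ m\le j+b}\|\Pi_\pm(x^m\p^jf)\|.
\end{equation}
Finally, $\Pi_+\rho^j=\rho^j$.
\end{proof}

We fix $\mm$ with $b=7$ and put $\Pi_0=\Pi_+(1-\mm)$. This is a bounded projection of $X^{s,7}$ onto $X_+^{s,7}$. For real $f$ we have $2\Re\Pi_0f=f-\mm f$.

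\medskip
From now on, functions and operators may depend on a parameter $z$ in the Fr\'echet space $\mathcal Z$ of real triples in $X^{\infty,2}\times X^{\infty,7}\times X^{\infty,7}$, with norms $\|z\|_s$. The parameter stays near a point $z^*$, which is arbitrary until Section 4. Put
$$[z]_s=1+\|z\|_{s+\tau}.$$
An estimate involving $z$ means that there is an integer $\tau$, independent of $s$, for which it holds whenever $\|z-z^*\|_{\tau+3}\le1/\tau$. Constants may depend on $s$ but not on $z$. We increase $\tau$ finitely many times without comment. Logarithmic convexity gives $[z]_s[z]_{s'}\lesssim[z]_{s+s'}$ and
\begin{equation}\label{conv}
\sum_{d=0}^{n}[z]_{d/2}N^b_{n-d}(f)\lesssim\|f\|_{s,b}+[z]_s\|f\|_{0,b},\qquad n=b+2s.
\end{equation}

A function is \emph{tame} in $Y_k^{\infty,b}$ if $\|f\|_{s,b}\lesssim[z]_s$ for all $s$. An operator $T:Y_k^{s,b}\to Y_{k'}^{s',b'}$, with $s'-s$ fixed, is \emph{tame} if
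$$\|Tf\|_{s',b'}\lesssim\|f\|_{s,b}+[z]_s\|f\|_{3,b}\qquad\text{for all integers }s\ge3.$$
For $k\in\mathbb Z$ we write $q\in\cS^k$ if
$$|\p^jq(x)|\lesssim\langle x\rangle^{-k-m}[z]_{(m+j)/2}\qquad\text{for all }0\le m\le j.$$
We write $q\in\cA^k$ if $q-c\rho^k\in\cS^{k+1}$ for a bounded coefficient $c$ independent of $x$. For coefficients depending on $t\in[0,1]$, these bounds are uniform in $t$ and are also required of the time derivatives. Here $\tau$ may depend on the order of the time derivative; we use at most two.

In the classes $\cS^k$ and $\cA^k$, products add the indices and $\p$ raises the index by one. If $q\in\cS^k$, $k\ge0$, and $F$ is smooth with $F(0)=0$, then $F(q)\in\cS^k$. By Sobolev's inequality, a tame function of $X^{\infty,b}$ lies in $\cS^b$ and is $o(|x|^{-b})$. So a tame function of $Y_k^{\infty,k+1}$ lies in $\cA^k$.

\begin{lema}\label{prod}
Let $q\in\cS^k$, $k\ge0$. For $f\in X^{\infty,b}$ and $g\in X_\pm^{\infty,b}$,
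\begin{align}
\|qf\|_{s,b+k}&\lesssim\sum_{l\le k}\bigl(\|\p^lf\|_{s,b}+[z]_s\|\p^lf\|_{0,b}\bigr),\label{mult}\\
\|\Pi_\mp(qg)\|_{s,b+k}&\lesssim[z]_s\|g\|_{0,b}.\label{hankel}
\end{align}
\end{lema}

\begin{proof}
Let $k=0$. In each term $x^mq^{(l)}\p^{j-l}f$, attach $\min(m,l)$ powers of $x$ to $q^{(l)}$ and use \eqref{conv}. Induction on $k$ with Lemma \ref{basic}(i) gives \eqref{mult}.

For \eqref{hankel} we use \eqref{proj} and the commutator estimate
$$\|\p^j[\cH,a]f\|\lesssim\|\p^ja\|_{L^\infty}\|f\|$$
of \cite{DMP}. Replacing $q$ by $\chi_Lq$, we may assume that $q$ has compact support. Let $m\le j+b+k$. The operator $x^m\p^j$ is a combination of the operators $\p^{j-l}x^{m-l}$. Write $m-l=m_1+m_2$ with $m_2=\min(b,m-l)$, so that $m_1\le j-l+k$. Since $x^{m_2}g\in\Pi_\pm L^2$,
$$\|\p^{j-l}\Pi_\mp(x^{m_1}q\,x^{m_2}g)\|\lesssim\|\p^{j-l}(x^{m_1}q)\|_{L^\infty}\|x^{m_2}g\|\lesssim[z]_{(m+j)/2}\|g\|_{0,b}.\qedhere$$
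\end{proof}

Let $K$ be a tame operator from $Y_3^{s,7}$, or a subspace of it, to $Y_1^{s,7}$. We call $K$ \emph{negligible} if it has the following two properties.
\begin{description}
\item[(N1)] For all $s\geq3$ and $\delta>0$, $\ \|Kf\|_{s,7}\le\delta\|f\|_{s,7}+C_{s,\delta}[z]_s\|f\|_{3,7}$.
\item[(N2)] If $z_n\to z^*$ in $\mathcal Z$ and $\|f_n\|_{3,7}\le1$, then $K(z_n)f_n$ has a subsequence converging in $Y_1^{3,7}$.
\end{description}
We write $T\equiv T'$ if $T-T'$ is negligible. We use three rules.
\begin{description}
\item[(a)] An operator that is tame into $Y_1^{s,8}$ is negligible. So is a fixed operator of finite rank with range in $Y_1^{\infty,7}$.
\item[(b)] Suppose $K=K_L+T_L$, where $K_L$ is negligible, the tame constants of $T_L$ tend to zero as $L\to\infty$, and $\tau$ is independent of $L$. Then $K$ is negligible.
\item[(c)] Negligible operators may be composed on the right with tame operators, and on the left with fixed operators bounded for every $s$. If they take values in $X^{s,7}$, they may also be multiplied by $q\in\cS^0$.
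\end{description}
Rule (a) follows from the compact embedding, which gives $\|F\|_{s,7}\le\delta\|F\|_{s,8}+C\|F\|_{3,7}$. Rules (b) and (c) follow from the definition. For the last assertion, note that multiplication by $q(z_n)$ converges strongly along a subsequence.

\begin{lema}\label{comm}
The following relations hold on $X^{s,7}$.
\begin{description}
\item[(i)] If $q\in\cS^1$, then $q\Pi_0\equiv\Pi_0q$ and $qD\Pi_0\equiv\Pi_0qp(D)$. The operator $[S,\Pi_0]$ has finite rank and range in $X^{\infty,7}$.
\item[(ii)] If $q,\tilde q\in\cS^3$ and $j,k\in\{0,1\}$, then $qp(D)^jS^{\pm1}\tilde qp(D)^k\equiv0$.
\end{description}
\end{lema}

\begin{proof}
We have
$$qD\Pi_0-\Pi_0qp(D)=qD\chi(D)\Pi_0+(1-\Pi_0)qp(D)\Pi_0-\Pi_0qp(D)(1-\Pi_0).$$
The first term is tame into $X^{s,8}$ by \eqref{mult}. In the other two, use $1-\Pi_0=\Pi_-+\Pi_+\mm=\Pi_-(1-\mm)+\mm$. They become sums of terms covered by \eqref{hankel} and terms of finite rank, all tame into $Y_1^{s,8}$. The proof for $[q,\Pi_0]$ is the same. Finally, $[S,\Pi_0]=\Pi_+[\mm,S]$, and this operator preserves $X^{\infty,7}$.

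For (ii), let $\sigma,\sigma_1,\sigma_2$ denote multipliers as in Lemma \ref{basic}(ii). Since $p(D)=(1+\p)\sigma(D)$, the operator is a sum of terms
$$T=q\,\p^l\sigma_1(D)S^{\pm1}q_1\sigma_2(D),\qquad l\le2,\quad q_1\in\cS^3.$$
The identity $[x,\sigma(D)S^{\pm1}]=(i\sigma'(D)\mp2D\sigma(D))S^{\pm1}$ shows, for every $l$, that $\p^l\sigma_1(D)S^{\pm1}$ is a sum of operators $x^m\sigma(D)S^{\pm1}x^{m'}$ with $m+m'\le l$. Hence $T$, $xT$ and $\p T$ are tame on $X^{s,7}$. By Lemma \ref{basic}(i), $T$ is tame into $X^{s,8}$.
\end{proof}

\begin{lema}\label{resolvent}
Let $c,\alpha\in\cS^0$, with $\Re c\ge3/4$, $\alpha\ge0$, and $\|\alpha\|_{W^{2,\infty}}$ smaller than an absolute constant. Then $c+\alpha p(D)$ is invertible on $X^{\infty,7}$, and its inverse is tame from $X^{s,7}$ to $X^{s,7}$.
\end{lema}

\begin{proof}
Let $T=c+\alpha p(D)$. The pointwise inequality $2\Re(\bar G\,|D|G)\ge|D|(|G|^2)$ of \cite{CC} gives
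$$2\Re\langle\alpha|D|G,G\rangle\ge-\||D|\alpha\|_{L^\infty}\|G\|^2.$$
Since $p(\xi)-|\xi|$ is bounded, we obtain
\begin{equation}\label{coer}
\Re\langle TG,G\rangle\ge\tfrac12\|G\|^2.
\end{equation}
Let $G$ be a Schwartz function and $f=TG$. Write $N_n=N_n^7$, and apply \eqref{coer} to $x^m\p^jG$, where $m+j=n$ and $m\le j+7$.

The term $\alpha[x^m,p(D)]\p^jG$ is bounded by $N_{n-1}(G)$. For $l\ge1$, the terms $x^mc^{(l)}\p^{j-l}G$ and $x^m\alpha^{(l)}p(D)\p^{j-l}G$ are bounded by $[z]_{d/2}N_{n-d}(G)$, with $d=\min(m,l)+l$ and $d=\min(m,l)+l-1$ respectively. Thus $d\ge1$, except in the second term when $m=0$ and $l=1$. In that case put $v=\p^{j-1}G$. Then
$$2\Re\langle\alpha'p(D)v,\p v\rangle=\langle([p(D),\alpha']\p-\alpha''p(D))v,v\rangle=O(\|v\|_{H^1}\|v\|).$$
Altogether,
$$N_n(G)\lesssim N_n(f)+\sum_{d\ge1}[z]_{d/2}N_{n-d}(G).$$
Induction on $n$ and \eqref{conv} give the tame estimate.

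The same bounds hold uniformly for $T+\epsilon p(D)$, $0<\epsilon\le1$. This operator is elliptic, and by \eqref{coer} it is an isomorphism $H^1\to L^2$. Its inverse is then pseudodifferential \cite{Be}, so it preserves the Schwartz class. Letting $\epsilon\to0$ solves $TG=f$ for Schwartz $f$, and density finishes the proof.
\end{proof}

\section{Theory in $X^{s,b}$ and $Y_3^{s,b}$}

Let $\cU_v(t,t')$, $t,t'\in[0,1]$, be the propagator of the equation $\cP_vf=0$.

\begin{prop}\label{linear}
Let $v$ be real and tame in $X^{\infty,3}$, and let $2\le b\le7$. Then $\cU_v(t,t')$ is tame on $Y_3^{s,b}$, and also for the norms $\sum_{l\le4}\|\p^lf\|_{s,b}$. It is strongly continuous in $(t,t',v)$. For $v\in C([0,1];Y_4^{\infty,4})$, boundedness and strong continuity also hold with $b=8$.
\end{prop}

\begin{proof}
Write $f=f_X+r$, where $r$ is the rational part. The equation reads
$$f_t=(\p p(D)-2v\p)f_X+Bf,\qquad Bf=-\chi(D)\p^2\cH f+\p p(D)r-2v\p r .$$
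The functions $(1-\chi(D))\rho^j$ are Schwartz. Hence Lemma \ref{basic} shows that the first two terms of $B$ are bounded on $Y_3^{s,b}$. For $j\ge3$, the function $v\p\rho^j$ is tame in $X^{\infty,7}$ by \eqref{mult}, and it lies in $Y_8^{\infty,8}$ if $v\in Y_4^{\infty,4}$. So $B$ is a tame bounded perturbation.

It remains to treat $f_t=(\p p(D)-2v\p)f$ in $X^{s,b}$, which is done by the energy method. Apply $x^m\p^j$ with $m+j\le n$ and $m\le j+b$. The commutator with the skew-adjoint operator $\p p(D)$ is bounded by $N_n^b(f)$. The commutator with $v\p$ consists of $mvx^{m-1}\p^jf$ and of the terms $x^mv^{(l)}\p^{j-l+1}f$, $l\ge1$. These are bounded by the left side of \eqref{conv}. Gronwall's inequality gives the tame estimate.

For the norms with derivatives, differentiate the equation and use \eqref{mult}. Continuity in $v$ follows from the identity $\cU_v-\cU_{\tilde v}=-2\int\cU_v(v-\tilde v)\p\,\cU_{\tilde v}$ for smooth data, and then by density.
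\end{proof}

Given a real $V\in X^{\infty,2}$, let $u\in C(\R;H^\infty)$ solve \eqref{bo} with $\phi=V'$. Put $U(t)=V-\int_0^t(\cH u_x+u^2)\,dt'$. Then
\begin{equation}\label{pot}
U_x=u,\qquad U_t+\cH U_{xx}+U_x^2=0 .
\end{equation}

\begin{prop}\label{nonlinear}
We have $U\in C^\infty(\R;X^{\infty,2})$, and $\sup_{[0,1]}\|U\|_{s,2}\le C(s,\|V\|_{1,2})\|V\|_{s,2}$ for $s\ge1$.
\end{prop}

\begin{proof}
Write $N_n=N_n^2(U)$, and apply $x^m\p^j$ to \eqref{pot}, with $m+j\le n$ and $m\le j+2$. We have $x^m\cH\p^{j+2}U=\cH(x^m\p^{j+2}U)$. So the linear and transport terms contribute at most $C(1+\|u\|_{H^2})N_n$ to $\frac{d}{dt}N_n$.

The remaining terms are $x^m\p^{l+1}U\,\p^{j-l+1}U$ with $1\le l\le j/2$. Write $m=m_1+m_2$ with $m_2=\min(m,j-l+2)$. The norm of such a term is at most
$$\|x^{m_1}\p^{l+1}U\|_{L^\infty}\|x^{m_2}\p^{j-l+1}U\|\lesssim N_{n_1}N_{n_2},\qquad n_1=m_1+l+2,\quad n_2=m_2+j-l+1\le n.$$
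If $m_1=0$, the first factor is controlled by a Sobolev norm of $u$. If $m_1>0$, then $n_1\le n-2$. By induction, all $N_n$ are bounded on bounded time intervals. In particular, $N_4=\|U\|_{1,2}$ is bounded in terms of $\|V\|_{1,2}$.

For $n=2+2s\ge4$ we have $n_1,n_2\le n$ and $n_1+n_2\le n+3$. Interpolation gives $N_{n_1}N_{n_2}\lesssim\|U\|_{1,2}\|U\|_{s,2}$, and Gronwall's inequality gives the estimate.

To justify the computation, first replace $U_x^2$ by $\chi(\epsilon D)(\chi(\epsilon D)U_x)^2$. The last estimate is uniform in $\epsilon$, since a commutator of $x$ with $\chi(\epsilon D)$ gains a derivative. This gives a solution in $X^{\infty,2}$ for a time depending on $\|V\|_{1,2}$. It equals $U$ by uniqueness, and the a priori bounds continue it.
\end{proof}

For $z=(V,W_0,W_1)\in\mathcal Z$, let $U_1$ and $U_2$ solve \eqref{pot} with data $V+W_0$ and $V$. Put
$$u_j=\p U_j,\qquad W=U_1-U_2,\qquad w=\p W,\qquad \cP_j=\cP_{u_j},\qquad \cU_j(t,t')=\cU_{u_j}(t,t'),\qquad \cU_j=\cU_j(1,0).$$
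Then $\cP_vW=0$ with $v=(u_1+u_2)/2$. So $W$ is tame in $Y_3^{\infty,7}$, and $w$ is tame in $Y_4^{\infty,8}$. By the equations, the time derivatives of $U_j$ and $W$ are tame in the same spaces as $U_j$ and $W$. Define
$$\cG(z)=W(1)-W_1,\qquad a(t)=c_4(w(t))=-3c_3(W(t)),\qquad A=\int_0^1a(t)\,dt .$$
We look for a zero of $\cG$ with $W_0,W_1\in C_0^\infty$ and $A\ne0$.

\begin{lema}\label{Gmap}
For $\zeta=(h,\omega_0,\omega_1)\in\mathcal Z$ let $\cG'(z)\zeta=\cU_1(h+\omega_0)-\cU_2h-\omega_1$. For $z$ and $z+\zeta$ near $z^*$,
$$\|\cG(z)\|_{s,7}\lesssim[z]_s,\qquad\|\cG'(z)\zeta\|_{0,7}\lesssim\|\zeta\|_\tau,\qquad\|\cG(z+\zeta)-\cG(z)-\cG'(z)\zeta\|_{0,7}\lesssim\|\zeta\|_\tau^2 .$$
\end{lema}

\begin{proof}
The first bound has been shown. Denote increments by $\delta$. Let $\dot U_1=\cU_1(t,0)(h+\omega_0)$, $\dot U_2=\cU_2(t,0)h$ and $R_j=\delta U_j-\dot U_j$. Then $\cP_{u_j+\delta u_j/2}\,\delta U_j=0$ and $\cP_jR_j=-(\delta u_j)^2$. Moreover,
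\begin{gather*}
\cP_v(\dot U_1-\dot U_2)=-(\dot U_1+\dot U_2)_x\,w,\qquad \cP_v\,\delta W=-(\delta u_1+\delta u_2)(w+\delta w),\\
\cP_v(R_1-R_2)=-(R_1+R_2)_x\,w-(\delta u_1+\delta u_2)\,\delta w .
\end{gather*}
By \eqref{mult}, multiplication maps $X^{\infty,3}\times Y_4^{\infty,8}$ into $X^{\infty,7}$. Apply Proposition \ref{linear} with $b=2$ and $b=7$.
\end{proof}

\begin{lema}\label{tails}
Let $v\in C([0,1];Y_4^{\infty,4})$ be real and let $R>0$. The functionals $f\mapsto c_k(\cU_v(1,0)f)$, $3\le k\le8$, are linearly independent on $C_0^\infty((R,\infty))$.
\end{lema}

\begin{proof}
Take $0\le\psi\in C_0^\infty((1,2))$, $\psi\neq0$. Put $f=\psi(x/L)$ and $f_1=-\cH f''$. Then
$$\cP_v(f+tf_1)=t\p^4f+2v\p(f+tf_1).$$
By Lemmas \ref{basic} and \ref{prod}, the norm of this function in $Y_3^{3,k}$ is at most $C\|f\|_{s,k-3}\lesssim L^{k-5/2}$, for some fixed $s$. By Proposition \ref{linear} and the expansion of $\cH f$ at infinity,
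$$c_k(\cU_v(1,0)f)=c_k(f_1)+O(L^{k-5/2})=\frac{(k-1)(k-2)}{\pi}L^{k-2}\int x^{k-3}\psi\,dx+O(L^{k-5/2}).$$
These six quantities grow at different rates as $L\to\infty$.
\end{proof}

We can now construct the point around which we shall work.

\begin{prop}\label{seed}
Let $V\in C_0^\infty$ be real and nonzero. There are $W_0^*,W_1^*$, arbitrarily close to $0$ in $X^{\infty,7}$, such that $z^*=(V,W_0^*,W_1^*)$ satisfies $\cG(z^*)=0$ and $A>0$, and such that for some $R_0$
$$W_0^*(x)>0>W_1^*(x)\qquad\text{for }|x|\ge R_0 .$$
\end{prop}

\begin{proof}
Let $W_0\in Y_8^{\infty,8}\subset X^{\infty,7}$ be real. Since $\cP_{u_j/2}U_j=0$, Proposition \ref{linear} gives $U_j\in Y_3^{\infty,3}$. Hence $u_j\in Y_4^{\infty,4}$ and $W(t)=\cU_v(t,0)W_0\in Y_3^{\infty,8}$, with continuous dependence on $W_0$. Let $\Delta=\|u_1\|^2-\|u_2\|^2$, which does not depend on time. Consider
$$\Psi(W_0)=\bigl(c_3(W(1)),\dots,c_8(W(1)),\,c_8(W_0),\,\Delta\bigr)\in\R^8 .$$
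On each finite-dimensional subspace, $\Psi$ is continuous and is differentiable at $0$, with $\Psi(0)=0$. Its differential is
$$f\longmapsto\Bigl(c_3(\cU_2f),\dots,c_8(\cU_2f),\,c_8(f),\,-2\int V''f\Bigr).$$
The last two functionals are independent, and they vanish on $C_0^\infty((R,\infty))$ for large $R$. By Lemma \ref{tails} the differential is onto. Brouwer's theorem then gives, for small $\epsilon>0$, a function $W_0^*=O(\epsilon)$ in a fixed space of dimension eight with
$$\Psi(W_0^*)=(0,0,0,0,0,-\epsilon,\epsilon,-\epsilon).$$
Put $W_1^*=W(1)\in Y_8^{\infty,8}$. Then $x^8W_0^*\to\epsilon$ and $x^8W_1^*\to-\epsilon$ as $|x|\to\infty$.

The equation for $W$ gives $\frac{d}{dt}c_3(W)=\frac2\pi\int W$ and $\frac d{dt}\int W=-\Delta=\epsilon$. Since $c_3(W)$ vanishes at $t=0$ and $t=1$, we get $a(t)=\frac{3\epsilon}{\pi}t(1-t)$. Thus $A=\epsilon/(2\pi)$.
\end{proof}

\section{The linearized problem}

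Fix $z^*$ as in Proposition \ref{seed}, with $\|W_j^*\|_{L^\infty}<1/10$. In this section $z$ is restricted by
\begin{equation}\label{sign}
W_0(x)\ge0\ge W_1(x)\qquad\text{for }|x|\ge R_0 .
\end{equation}
We take $z$ so close to $z^*$ that $|W_j|<1/10$ and $A$ is bounded below by a positive constant. Our goal is the following approximate right inverse.

\begin{prop}\label{inverse}
There are $R\geq1$ and linear maps $I(z)$ from the real functions of $Y_3^{\infty,7}$ to $\mathcal Z$ such that the last two components of $I(z)f$ are supported in $[-R,R]$, and
\begin{align}
\|I(z)f\|_s&\lesssim\|f\|_{s+\tau,7}+[z]_s\|f\|_{\tau,7},\label{I1}\\
\|\cG'(z)I(z)f-f\|_{0,7}&\lesssim\|\cG(z)\|_{\tau,7}\|f\|_{\tau,7}.\label{I2}
\end{align}
\end{prop}

For $g\in X_+^{\infty,7}$ we write $g(t)=S(t)g$, so that $\cP_0^+g(t)=0$. We split $g(t)=g_l+g_h$, where $g_l=\chi(D)g(t)$. We compute with finite sums $T=\sum_{k\in\mathbb Z}q_kD^k$, acting on functions with spectrum in $[1,\infty)$, and put $T_+=\sum_{k\ge0}q_kD^k$. Negative powers of $D$ are only moved across polynomials, so no infinite series occurs. The basic identity is
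\begin{equation}\label{homol}
\cP_j^+\,qD^k-qD^k\,\cP_0^+=(\cP_j^+q)D^k-2(q_x-iu_jq)D^{k+1}.
\end{equation}
By \eqref{mult}, if $q\in\cS^1$ and $k\geq 0$, then
\begin{equation}\label{gain}
g\mapsto qD^kg_l\quad\text{and}\quad g\mapsto qD^{-k-1}g_h\quad\text{are tame from }X_+^{s,7}\text{ to }X^{s,8}.
\end{equation}

\begin{lema}\label{duhamel}
\begin{description}
\item[]
\item[(i)] If $K\equiv0$ takes values in $Y_3^{s,7}$, then $\cU_1K\equiv0$. If $F(t):X_+^{s,7}\to Y_3^{s,8}$ is tame, uniformly in $t$, then $\int_0^1\cU_1(1,t)F(t)\,dt\equiv0$.
\item[(ii)] If $e\in\cS^1$, the operator $g\mapsto\int_0^1\cU_1(1,t)\,e(t)g(t)\,dt$ is negligible on $X_+^{s,7}$.
\end{description}
\end{lema}

\begin{proof}
In (i), property (N1) follows from the tameness of $\cU_1(1,t)$. If $z_n\to z^*$, the propagators converge uniformly in $t$ on compact subsets of $Y_3^{3,7}$. This gives (N2), because the closed convex hull of a compact set is compact.

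In (ii), the contribution of $g_l$ is covered by (i) and \eqref{gain}. For $g_h$ put
$$\Theta=e^{iU_1}\int_0^xe^{-iU_1}e\,dy,\qquad q_L=-\tfrac12\chi_L\Theta,\qquad\Omega_L=q_LD^{-1}g_h .$$
By \eqref{P} and \eqref{homol},
$$\cP_1\Omega_L=(e-e_L)g_h+(\cP_1^+q_L)D^{-1}g_h-2i\p^2\Pi_-\Omega_L,\qquad e_L=(1-\chi_L)e-\chi_L'\Theta .$$
Since $q_L$ has compact support, \eqref{gain} and \eqref{hankel} show that $\Omega_L$ and the last two terms are tame into $Y_3^{s,8}$. Duhamel's formula and (i) give $\int_0^1\cU_1(1,t)(e-e_L)g_h\,dt\equiv0$. The constants of $e_L$ in $\cS^0$ are $O(L^{-1}\log L)$, so rule (b) applies.
\end{proof}

\subsection{Comparison of the two linearized flows}

The next lemma is the operator version of the formula in the introduction.

\begin{lema}\label{key}
There are a tame operator $\mathsf h:X_+^{s,7}\to X^{s+1,2}$ and functions $\eta_0,\eta_1\in\cS^1$ with the following property. Let
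$$\cT_j[\Theta]=1+\eta_j+(-1)^j\frac{4x^2}{A}e^{-i\Theta/2}\sin(\Theta/2)\,D,\qquad j=0,1.$$
Then, up to negligible operators applied to $g,\tilde g\in X_+^{\infty,7}$,
\begin{equation}\label{keyid}
(\cU_1-\cU_2)\mathsf hg+\cU_1e^{iU_1(0)}\bigl[g+\tilde g-\cT_0[W_0]g\bigr]\equiv e^{iU_1(1)}\bigl[\cT_1[W(1)]Sg+S\tilde g\bigr].
\end{equation}
\end{lema}

\begin{proof}
We divide the proof into four steps.

\medskip\noindent
1. \emph{Conjugation to the free flow.} Let $U$ be $U_1$ or $U_2$, let $u=U_x$, and let $u_\pm=\Pi_\pm u$. From \eqref{pot} we compute
$$\cP_u^+(e^{iU}n)=e^{iU}(n_t+in_{xx}-2u_-'n).$$
On $\Pi_-L^2$ consider the Lax pair
$$\mathcal Lf=-Df-\Pi_-(uf),\qquad Bf=if''+2u_-'f-2\p\Pi_-(uf).$$
It satisfies $\p_t\mathcal L=[B,\mathcal L]$ and $\p_tu_-=Bu_-$. These are the conjugates of formulas in \cite{KLV}. They follow by direct computation from the identities
$$\Pi_-(u_-'f)=u_-'f,\qquad\Pi_-(u_+'\Pi_-(uf))=\Pi_-(u_+'uf),\qquad2\Pi_-(uu_-)=\Pi_-(u^2)+u_-^2.$$
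Put $n_0=1$ and $n_k=-\mathcal L^{k-1}u_-$ for $k\ge1$. Then $\p_tn_k=Bn_k$ for $k\geq1$. Hence
$$\cP_u^+(e^{iU}n_k)=2e^{iU}\p n_{k+1}\qquad\text{for all }k\ge0.$$
For $U=U_j$ define $\cM_j=e^{iU}\sum_{k=0}^5n_kD^{-k}$. The sum telescopes in \eqref{homol}, and we get
\begin{equation}\label{intertw}
\cP_j^+\cM_j-\cM_j\cP_0^+=r_jD^{-5},\qquad r_j=2e^{iU}\p n_6 .
\end{equation}

By Lemmas \ref{basic} and \ref{prod}, $n_1=-\p\Pi_-U$ is tame in $Y_2^{\infty,3}$, and by induction $n_k$ is tame in $Y_1^{\infty,2}$ for $k\ge1$. So $n_1\in\cA^2$ and $n_k\in\cA^1$. Also $e^{iU}-1\in\cS^2$ and $W\in\cA^3$. Consequently $r_j$ and the coefficients of $\cM_j-1$ lie in $\cS^1$, and
\begin{equation}\label{nu}
\cM_1-\cM_2=\sum_{k=0}^5\nu_kD^{-k},\qquad\nu_k\in\cA^{3-k},\qquad\nu_0=e^{iU_1}(1-e^{-iW}).
\end{equation}

\medskip\noindent
2. \emph{A differential operator.} The operators $J_0=x+2tD$ and $J_1=x+2(t-1)D$ commute with $\cP_0^+$. Hence so does
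$$Q=D^{-1}J_0^2J_1^2 .$$
The coefficient of $D^k$ in $Q$ is a polynomial in $x$ of degree at most $\min(4,3-k)$. Together with \eqref{nu}, this gives
$$\cB^0:=\bigl((\cM_1-\cM_2)Q\bigr)_+=\sum_{k=0}^3b_kD^k,\qquad b_k\in\cA^k .$$
In particular, $b_0-\beta(t)\in\cS^1$ for some function $\beta$ of $t$ alone. Next,
$$2w\p\cM_2Q=2iwJ_0^2J_1^2+\mathcal C,\qquad \mathcal C=2w\p(\cM_2-1)Q .$$
Since $w\in\cA^4$, all coefficients of $\mathcal C$ lie in $\cS^1$. The coefficient of $D^0$ in $2w\p\cM_2Q$ is therefore $2ia(t)$ modulo $\cS^1$.

Since $\cP_1^+=\cP_2^++2w\p$, identity \eqref{intertw} gives
$$\cP_1^+(\cM_1-\cM_2)Q-(\cM_1-\cM_2)Q\cP_0^++2w\p\cM_2Q=(r_1-r_2)D^{-5}Q .$$
The right side has negative order. By \eqref{homol}, the negative powers of $D$ in $(\cM_1-\cM_2)Q$ contribute no positive power to the left side. Thus the differential operator
$$\cP_1^+\cB^0-\cB^0\cP_0^++(2w\p\cM_2Q)_+$$
has order zero. Its coefficient is $\beta'(t)+2ia(t)$ modulo $\cS^1$. Now set
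$$\kappa(t)=-2i\int_0^ta,\qquad\cB=\cB^0+(\kappa(t)-\beta(t))e^{iU_1}.$$
Using \eqref{homol} once more, we obtain
\begin{equation}\label{Beq}
\cP_1^+\cB-\cB\cP_0^+=-2iwJ_0^2J_1^2-\mathcal C_++e,\qquad e\in\cS^1 .
\end{equation}

At $t=0$ and $t=1$ the operator $Q$ has order one, with leading term $4x^2D$. So at these times $\cB=4x^2\nu_0D+\kappa(t)$, up to a function in $\cS^1$. We have $\kappa(0)=0$, $\kappa(1)=-2iA$ and $1-e^{-iW}=2ie^{-iW/2}\sin(W/2)$. Hence, for suitable $\eta_j\in\cS^1$,
\begin{equation}\label{bdry}
\cB(0)=\kappa(1)\,e^{iU_1(0)}(1-\cT_0[W_0]),\qquad\cB(1)=\kappa(1)\,e^{iU_1(1)}\cT_1[W(1)].
\end{equation}

\medskip\noindent
3. \emph{The perturbation of the background.} The functions $J_0^2J_1^2g_l$ and $J_0^2J_1^2g_h$ belong to $X_+^{s,3}$, so they have mean zero. By Lemma \ref{basic}(i), $Qg_l$ and $Qg_h$ are bounded in $X_+^{s+1,2}$ by $\|g\|_{s,7}$. Put
$$H=Qg_l+\cM_2Qg_h,\qquad\mathsf hg=H(0)/\kappa(1).$$
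Then $\mathsf h$ is tame. By \eqref{P} and \eqref{intertw},
$$\cP_2H=2u_2\p Qg_l+r_2D^{-5}Qg_h-2i\p^2\Pi_-(\cM_2Qg_h).$$
Each of the first two terms is the product of an element of $\cS^1$ and a function with five derivatives in $X^{s+1,2}$. The third is covered by \eqref{hankel}. So $g\mapsto\p^l\cP_2H$ is tame into $Y_3^{s+1,3}$ for $l\le4$. By Proposition \ref{linear}, the same is true of $\p^lE$, where
$$E=\cU_2(t,0)H(0)-H .$$
Write $E=c(t)\rho^3+E_X$. Then $\p E_X$ has four derivatives in $X^{s,4}$. Since $w\in\cS^4$ and $w\rho^4\in Y_8^{\infty,8}$, estimate \eqref{mult} shows that $g\mapsto w\p E$ is tame into $Y_3^{s,8}$.

Also $2w\p H=2iwJ_0^2J_1^2g(t)+\mathcal Cg_h$. The difference
$$\mathcal Cg_h-\mathcal C_+g(t)=(\mathcal C-\mathcal C_+)g_h-\mathcal C_+g_l$$
is tame into $X^{s,8}$ by \eqref{gain}. Therefore
\begin{equation}\label{source}
2w\p\,\cU_2(t,0)H(0)=(2iwJ_0^2J_1^2+\mathcal C_+)g(t)+F(t)g,
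\end{equation}
where $F(t)$ is tame into $Y_3^{s,8}$.

\medskip\noindent
4. \emph{Conclusion.} Let
$$\Omega=\cU_1(t,0)\bigl(H(0)+\cB(0)g\bigr)-\cU_2(t,0)H(0)-\cB g(t).$$
Then $\Omega(0)=0$. By \eqref{P}, \eqref{Beq} and \eqref{source},
$$\cP_1\Omega=-F(t)g-eg(t)+2i\p^2\Pi_-\cB g(t).$$
The last term is tame into $Y_3^{s,8}$ by \eqref{hankel}, because $\|D^kg\|_{0,7}\lesssim\|g\|_{3,7}$ for $k\le3$. Lemma \ref{duhamel} gives $\Omega(1)\equiv0$. In view of \eqref{bdry}, this is \eqref{keyid} for $\tilde g=0$.

Similarly,
$$\cP_1(e^{iU_1}\tilde g(t))=-2e^{iU_1}(\Pi_-\p u_1)\,\tilde g(t)-2i\p^2\Pi_-(e^{iU_1}\tilde g(t)).$$
Lemma \ref{duhamel} then gives $\cU_1e^{iU_1(0)}\tilde g\equiv e^{iU_1(1)}S\tilde g$, which completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{inverse}}

1. \emph{The equations at the two times.} For $R_1\ge R_0$ and $j=0,1$ put
$$\epsilon_j=(1-\chi_{R_1})\eta_j,\qquad\alpha_j=(-1)^j(1-\chi_{R_1})\frac{4x^2}{A}\sin(W_j/2),\qquad d_j=(1+\epsilon_j)e^{iW_j/2},$$
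and $\gamma_j=\alpha_j/d_j$. Then $\alpha_j\in\cS^5$, and $\alpha_j\ge0$ by \eqref{sign}. Fix $R_1$ so large that $|\epsilon_j|\le1/10$ and that Lemma \ref{resolvent} applies to $d_j+\alpha_jp(D)$. Let
$$T_j=1+(1-\chi_{R_1})(\cT_j[W_j]-1)=(1+\epsilon_j)(1+\gamma_jD).$$
Given a real $f\in X^{\infty,7}$, we claim that there are $g,\tilde g\in X_+^{\infty,7}$, given by tame operators from $X^{s,7}$ to $X_+^{s,7}$, such that
\begin{equation}\label{system}
g+\tilde g-T_0g\equiv0,\qquad T_1Sg+S\tilde g\equiv e^{-iU_1(1)}\Pi_0f .
\end{equation}

Put $E_j=S^{-j}\epsilon_jS^j$ and $\Gamma_j=S^{-j}\gamma_jp(D)S^j$. The operators $1+E_j$ and $1+\Gamma_j$ have tame inverses on $X^{s,7}$. Define
$$f_0=S^{-1}e^{-iU_1(1)}\Pi_0f,\qquad f_1=(1+E_0)^{-1}(1+E_1)^{-1}f_0,\qquad G=(1+\Gamma_0)^{-1}(1+\Gamma_1)^{-1}f_1 .$$
Then $G$ and $\Gamma_0G=(1+\Gamma_1)^{-1}f_1-G$ depend tamely on $f$. Lemma \ref{comm}(ii) gives $\Gamma_1\Gamma_0\equiv0$. Hence
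$$G+\Gamma_0G+\Gamma_1G\equiv f_1,$$
and $\Gamma_1G$ is tame too.

Next, $E_1\Gamma_0G\equiv0$. To see this, split $\epsilon_1=\chi_L\epsilon_1+(1-\chi_L)\epsilon_1$. The first part gives a negligible term by Lemma \ref{comm}(ii). The second has constants $O(1/L)$ in $\cS^0$ and acts on the tame quantity $S\Gamma_0G$. So rule (b) applies. In the same way $E_0\Gamma_1G\equiv0$ and $E_1E_0\equiv0$.

The tame quantities $G_j=E_jG+(1+E_j)\Gamma_jG$ therefore satisfy
$$G+G_0+G_1\equiv(1+E_0+E_1)(G+\Gamma_0G+\Gamma_1G)\equiv(1+E_1)(1+E_0)f_1=f_0 .$$
Take $g=\Pi_0G$ and $\tilde g=\Pi_0G_0$. Lemma \ref{comm}(i) gives
$$(T_0-1)g\equiv\Pi_0G_0,\qquad(T_1-1)Sg\equiv S\Pi_0G_1,\qquad S\Pi_0f_0\equiv e^{-iU_1(1)}\Pi_0f .$$
This proves \eqref{system}.

\medskip\noindent
2. \emph{An inverse modulo negligible operators.} Define $I_0f=(h,\omega_0,\omega_1)$ by
$$h=2\Re\mathsf hg,\qquad\omega_0=2\Re\bigl[e^{iU_1(0)}(T_0-\cT_0[W_0])g\bigr],\qquad\omega_1=2\Re\bigl[e^{iU_1(1)}(\cT_1[W_1]-T_1)Sg\bigr].$$
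The functions $\omega_j$ are supported in $[-2R_1,2R_1]$, and $I_0$ satisfies \eqref{I1}. The operators $\cU_j$ are real. So taking real parts in \eqref{keyid} and using \eqref{system} gives
$$\cG'(z)I_0f=f+K_0f+\mathcal Qf,\qquad\mathcal Qf=2\Re\bigl[e^{iU_1(1)}(\cT_1[W(1)]-\cT_1[W_1])Sg\bigr].$$
Here $K_0$ is negligible and takes values in $Y_3^{s,7}$. The operator $\cT_1[W(1)]-\cT_1[W_1]$ is a bounded multiple of $x^2e^{-iW_1}(e^{-i\cG(z)}-1)D$. Since $\cG(z)\in Y_3^{\infty,7}$, we get
\begin{equation}\label{quad}
\|\mathcal Qf\|_{0,7}\lesssim\|\cG(z)\|_{\tau,7}\|f\|_{3,7}.
\end{equation}
Let $\pi$ be the projection of $Y_3^{s,7}$ onto $X^{s,7}$ along the span of $\Re\rho^k$, $3\le k\le7$. On the real functions of $Y_3^{\infty,7}$ we then have
$$\cG'(z)I_0\pi=1+K+\mathcal Q\pi,$$
where $K=K_0\pi+\pi-1$ is negligible.

\medskip\noindent
3. \emph{Removal of $K$.} Apply Lemma \ref{tails} with $v=u_1$ at $z=z^*$. It gives a real space $\mathcal E\subset C_0^\infty$ of dimension five on which $\psi\mapsto(c_k(\cU_1\psi))_{3\le k\le7}$ is invertible. By continuity this remains true near $z^*$, with a bounded inverse. For real $y\in Y_3^{s,7}$, let $\psi(y)\in\mathcal E$ be determined by
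$$\Xi y:=y-\cU_1\psi(y)\in X^{s,7}.$$
Put $I_1y=(0,\psi(y),-\chi_L\Xi y)$. Then $\cG'(z)I_1y=y-(1-\chi_L)\Xi y$, and so
$$\cG'(z)(I_0\pi-I_1K)=1+K_L+\mathcal Q\pi,\qquad K_L=(1-\chi_L)\Xi K .$$
The operator $\Xi$ is tame and strongly continuous in $z$, so $\Xi K$ is negligible. Moreover $1-\chi_L\to0$ strongly on $X^{3,7}$. By (N2), there are $L$ and a neighborhood of $z^*$ on which $\|K_Lf\|_{3,7}\le\frac12\|f\|_{3,7}$.

Fix this $L$. Property (N1) with $\delta=1/2$ gives, by induction on $n$,
$$\|K_L^nf\|_{s,7}\le2^{-n}\bigl(\|f\|_{s,7}+C_s\,n\,[z]_s\|f\|_{3,7}\bigr).$$
Hence $(1+K_L)^{-1}$ exists and is tame. The operator
$$I(z)=(I_0\pi-I_1K)(1+K_L)^{-1}$$
has the support property and satisfies \eqref{I1}. It satisfies \eqref{I2} by \eqref{quad}. \qed

\section{Proof of Theorem \ref{main}}

By scaling and time translation we may take $t_1=0$ and $t_2=1$. Derivatives of test functions are dense in $H^s$. So we can choose a real nonzero $V\in C_0^\infty$ with $V'$ close to $\phi$. Take $z^*$ from Proposition \ref{seed}, with $W_0^*$ small, and take $R$ from Proposition \ref{inverse}. We start from
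$$z_0=(V,\chi_LW_0^*,\chi_LW_1^*).$$
As $L\to\infty$ we have $z_0\to z^*$ in $\mathcal Z$ and $\|\cG(z_0)\|_{0,7}\to0$. The norms of $z_0$ are bounded uniformly in $L$.

The inequalities $W_0^*>0>W_1^*$ are strict on the compact set $R_0\le|x|\le C_0R$. Hence there is $\delta>0$, independent of large $L$, with the following property. If $\|z-z_0\|_{2\tau+3}\le\delta$ and the last two components of $z-z_0$ are supported in $[-C_0R,C_0R]$, then \eqref{sign} holds, and Lemma \ref{Gmap} and Proposition \ref{inverse} apply at $z$.

Let $\theta_0\ge2$ and define
$$\theta_{k+1}=\theta_k^{4/3},\qquad\zeta_k=-I(z_k)\cG(z_k),\qquad z_{k+1}=z_k+\Lambda_{\theta_k}\zeta_k .$$
All the increments have the required support. We show by induction that
\begin{equation}\label{ind}
\|z_k-z_0\|_{2\tau+3}\le\delta,\qquad\|\cG(z_k)\|_{0,7}\le\theta_k^{-1}.
\end{equation}
The constants below do not depend on $k$, $\theta_0$ or $L$.

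Assume \eqref{ind} up to the index $k$. For $j\le k$, Lemma \ref{Gmap} and \eqref{I1} give $\|\zeta_j\|_n\le C_n(1+\|z_j\|_{n+2\tau})$. Hence
$$1+\|z_{j+1}\|_n\le C_n\theta_j^{2\tau}(1+\|z_j\|_n),\qquad n\ge2\tau .$$
We have $\prod_{j<k}\theta_j\le\theta_k^3$, and $C_n^k\theta_k^{-\tau}$ is bounded in $k$. It follows that
$$\|z_k\|_n+\|\cG(z_k)\|_{n,7}\le C_n\theta_k^{7\tau}\qquad\text{for every }n .$$
The exponent does not depend on $n$. Interpolating with \eqref{ind}, we get for every $n$
$$\|z_k\|_n\le C_n\theta_k^{1/10},\qquad\|\cG(z_k)\|_{n,7}\le C_n\theta_k^{-9/10}.$$
Then \eqref{I1} yields
\begin{equation}\label{incr}
\|\zeta_k\|_n\le C_n\theta_k^{-4/5}\qquad\text{for every }n.
\end{equation}
The same bound holds at the earlier indices. Summing, $\|z_{k+1}-z_0\|_n\le C_n\theta_0^{-4/5}$. This gives the first half of \eqref{ind} for $k+1$ if $\theta_0$ is large. Next,
\begin{multline*}
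\cG(z_{k+1})=\bigl[\cG(z_{k+1})-\cG(z_k)-\cG'(z_k)\Lambda_{\theta_k}\zeta_k\bigr]\\
+\cG'(z_k)(\Lambda_{\theta_k}-1)\zeta_k+\bigl[\cG(z_k)+\cG'(z_k)\zeta_k\bigr].
\end{multline*}
By Lemma \ref{Gmap}, Lemma \ref{basic}(iii), \eqref{I2} and \eqref{incr}, each of the three terms is $O(\theta_k^{-8/5})$ in $Y_3^{0,7}$. Their sum is at most $\theta_k^{-4/3}=\theta_{k+1}^{-1}$ if $\theta_0$ is large. We fix such a $\theta_0$, and then take $L$ so large that \eqref{ind} holds for $k=0$. The induction is complete.

By \eqref{incr}, $z_k$ converges in $\mathcal Z$ to a point $z=(\tilde V,W_0,W_1)$ with $\cG(z)=0$ and $W_0,W_1\in C_0^\infty$. The corresponding solutions $u_j=\p U_j$ are real, have mean zero, and belong to $C(\R;X^{\infty,3})$. In particular they belong to $C(\R;\dot Z_{n,3})$ for all $n$. They satisfy
$$u_1(0)-u_2(0)=W_0',\qquad u_1(1)-u_2(1)=W_1'.$$
They are distinct, because $A>0$ at $z$. Finally, $z$ is as close to $z^*$ as we wish when $\theta_0$ and $L$ are large. This gives $\|u_j(0)-\phi\|_{H^s}<\varepsilon$. \qed

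\section{Proof of Theorem \ref{poly}}

We use Matsuno's formula for multisolitons \cite{Ma}. For $0<\lambda_1<\dots<\lambda_N$ and $y\in\R^N$, let $M(t)$ be the matrix with entries
$$M_{jj}=y_j+\lambda_jt+\frac i{\lambda_j},\qquad M_{jk}=\frac{2i}{\lambda_j-\lambda_k}\quad(j\ne k).$$
Then $u(x,t)=2\Im\operatorname{tr}(x-M(t))^{-1}$ is a solution of \eqref{bo} in $C(\R;H^\infty)$.

As $t\to\infty$, the eigenvalues of $M(t)$ are $M_{jj}(t)+O(1/t)$. So $u$ splits into the solitons
$$\frac{2\lambda_j}{1+\lambda_j^2(x-y_j-\lambda_jt)^2},$$
up to an error that tends to zero uniformly. Different parameters $(\lambda,y)$ therefore give different solutions.

For $|x|>\|M(t)\|$ we have
$$u(x,t)=2\sum_{k\ge1}x^{-k-1}\Im\operatorname{tr}M(t)^k,$$
and $\Im\operatorname{tr}M(t)^k$ is a real polynomial in $t$ of degree at most $k$. Fix an integer $n\ge r$. The coefficients of these polynomials for $k\le n$ define a continuous map from an open subset of $\R^{2N}$ to $\R^d$, where $d=n(n+3)/2$. If $2N>d$, invariance of domain shows that this map is not injective.

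Two different parameters with the same image give solutions $u_1\ne u_2$ such that $u_1-u_2=O(|x|^{-n-2})$, locally uniformly in $t$. Hence $u_1-u_2\in C(\R;Z_{s,r})$ for every $s$. \qed

\end{document}
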